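\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sech}{\operatorname{sech}}

\begin{document}
\begin{titlepage}
\begin{center}
\textbf{Light Cone QED in an Electric Background\\ of Arbitrary Transverse Profile}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
ABSTRACT
\end{center}
I compute pair production exactly for longitudinal electric and magnetic fields which are arbitrary functions of three coordinates: the light cone time $x^+=(t+x)/\sqrt2$ and both transverse coordinates. The backgrounds are those with $F_{-i}=0$ and $\partial_-E=0$, and with $E$ of one sign. Earlier exact light cone results require $E$ to be uniform in the transverse plane. At each $x^+$, pairs are created with probabilities $e^{-2\pi\lambda_j}$, where the $\lambda_j$ solve the instantaneous eigenvalue problem $[m^2+(\sigma\cdot\Pi)^2]\varphi=2\lambda|eE|\varphi$. This law contains transverse gradients to all orders and has no memory of earlier times. From it I obtain the counting statistics, the profile of the outgoing current, and the axial charge of the pairs, whose massless limit is the anomaly. A flux sheet with three free functions of $x^+$ is solved in closed form. It shows that the locally constant approximation, which is exact for $E(x^+)$, can overestimate the yield by an arbitrarily large factor.
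\end{titlepage}

\section{Introduction}

Schwinger's pair production rate for a constant field \cite{Schwinger} was extended by Tomaras, Tsamis and Woodard to a field $E(x^+)\widehat x$ with any dependence on light cone time \cite{TTW1,TTW2}. My starting point is Woodard's account of that work \cite{W}, in which a mode of transverse momentum $k_\bot$ is populated with probability $\exp[-\pi(m^2+k_\bot^2)/|eE(x^+)|]$. Later work supplied the effective action \cite{FW}, a static magnetic field \cite{SW}, and a plane wave \cite{HIM}. Ilderton \cite{Ilderton} showed that the worldline integral localizes on surfaces of constant $x^+$, even after adding potentials $A_+(x^+,x_\bot)$ and $A_\bot(x^+,x_\bot)$. He obtained a closed form when $E$ and $B$ depend on $x^+$ alone (see also \cite{NP}).

In all of these exact results $E$ is independent of $x_\bot$. When it is not, one has formal functional integrals \cite{AFG} and numerical solutions \cite{Berenyi,Torgrimsson}. The analytic flux tube models instead keep $E$ uniform and confine the particles \cite{Wong}. Here I remove the restriction. The difficulty is that $E(x^+,x_\bot)$ does not commute with the transverse Dirac operator and no momentum is conserved, so the variables do not separate. One can nevertheless find the exact relation between the mode functions at $x^-\to\pm\infty$, and this determines the production. The solution is given in this section, with one estimate proved in the Appendix, and the later sections apply it.

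Let $x^\pm=(t\pm x)/\sqrt2$ and $x_\bot=(y,z)$. In the gauge $A_-=0$, the general field with $F_{-i}=0$ and $\partial_-F_{+-}=0$ is
\begin{equation}
eA_+=x^-\eps(x^+,x_\bot)+V(x^+,x_\bot)\;,\qquad \vec A_\bot=\vec A_\bot(x^+,x_\bot)\;. \label{bg}
\end{equation}
The longitudinal fields are $eE=\eps$ and $B=\partial_yA^z-\partial_zA^y$. The Bianchi identity requires transverse fields whenever $\nabla_\bot E\neq0$. Here they form a null field $F_{+i}$, which is linear in $x^-$ and contributes to neither invariant. As in \cite{W}, the background is prescribed, and in general it needs an external current.

I take $m>0$, and I take the functions in (\ref{bg}) to be smooth, with $\eps>0$, for $0\le x^+\le X$. Electrons are then pushed toward $+\widehat x$ and positrons escape to $x^-=+\infty$. The opposite sign, used in \cite{W}, follows by charge conjugation. Until Section 5 the transverse space is a torus of any size, with quantized magnetic flux. The inner product and norm of two-component spinors on it are $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$.

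With two sets of Pauli matrices, choose $\gamma^0=\rho_1$, $\alpha_x=\rho_3$ and $\alpha_{y,z}=-\rho_2\sigma_{1,2}$, so that $\gamma_5=\rho_3\sigma_3$. The components $\psi_\pm$ with $\rho_3=\pm1$ obey
\begin{align}
(i\partial_+-\eps x^--V)\,\psi_+&=\tfrac1{\sqrt2}M\psi_-\;, \label{D1}\\
i\partial_-\psi_-&=\tfrac1{\sqrt2}M^\dagger\psi_+\;, \label{D2}
\end{align}
where $\Pi=-i\nabla_\bot-e\vec A_\bot$ and
\begin{equation}
M=m+i\sigma\cdot\Pi\;,\qquad H\equiv MM^\dagger=m^2+\Pi^2-eB\sigma_3\;.
\end{equation}
Any two solutions satisfy
\begin{equation}
\partial_+\langle\Phi_+,\psi_+\rangle+\partial_-\langle\Phi_-,\psi_-\rangle=0\;. \label{cons}
\end{equation}
The associated products on planes of constant $x^+$ and constant $x^-$ are
\begin{equation}
(F,F')_+=\int_{-\infty}^\infty dx^-\langle F,F'\rangle\;,\qquad (f,f')_-=\int_0^Xdx^+\langle f,f'\rangle\;,
\end{equation}
with norms $\|\cdot\|_\pm$. The momentum $k$ labels the Fourier component $e^{-ikx^-}$, and the frequency $\omega$ labels $e^{-i\omega x^+}$.

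Everything will be expressed through the positive transverse operator
\begin{equation}
\Lambda(x^+)\equiv\tfrac12M^\dagger\eps^{-1}M\;.
\end{equation}
To diagonalize it, solve at fixed $x^+$ the problem
\begin{equation}
H\varphi_j=2\lambda_j\,\eps\,\varphi_j\;,\qquad \langle\varphi_i,\eps\varphi_j\rangle=\delta_{ij}\;,\qquad \sigma_3\varphi_j=s_j\varphi_j\;. \label{eig}
\end{equation}
The spinors $u_j=M^\dagger\varphi_j/\sqrt{2\lambda_j}$ are orthonormal and obey $\Lambda u_j=\lambda_ju_j$. They are complete because $M$ is invertible.

Now let $f(x^+,x_\bot)$ be smooth and vanish near $x^+=0$ and $x^+=X$. In any unit of length, put $w=x^-+i$ with $0<\arg w<\pi$, and define
\begin{equation}
\Phi^0_-=w^{i\Lambda}f\;,\qquad \Phi^0_+=-\frac1{\sqrt2\,w}\,\eps^{-1}Mw^{i\Lambda}f\;. \label{Phi0}
\end{equation}
Equation (\ref{D2}) holds exactly, since both sides equal $-\Lambda w^{i\Lambda}f/w$. In (\ref{D1}) the term $-\eps w\Phi^0_+$ equals the right hand side, which leaves the residual
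\begin{equation}
r=(i\partial_+-V+i\eps)\Phi^0_+\;,\qquad \|r\|\le C\,\frac{1+|\ln w|}{|w|}\;. \label{res}
\end{equation}
To prove the bound, write $w^{i\Lambda}=e^{-\tau\Lambda}$ with $\tau=-i\ln w$, so that $\operatorname{Re}\tau>0$. Because $\Lambda$ is positive and elliptic, $e^{-\tau\Lambda}$ is bounded on every Sobolev space, uniformly in $\tau$. Its derivative
\[
\partial_+e^{-\tau\Lambda}=-\tau\int_0^1d\theta\;e^{-(1-\theta)\tau\Lambda}(\partial_+\Lambda)\,e^{-\theta\tau\Lambda}
\]
costs one factor of $|\tau|$ and two derivatives of $f$. Both $\Phi_+^0$ and $r$ are analytic in the upper half $x^-$ plane and obey the bound (\ref{res}) throughout it. By the Paley--Wiener theorem they are square integrable and contain only $k<0$.

The residual is cancelled by a correction $\delta\Phi$, obtained by adding the source $-r$ to the right hand side of (\ref{D1}) and integrating backwards from $\delta\Phi_+=0$ at $x^+=X$. A positive $\eps$ can only increase $k$, whatever its profile, so backward evolution carries the correction away from the singular point $k=0$. The Appendix proves the consequences: $\delta\Phi_+$ contains only $k<0$, and $\|\delta\Phi_-\|_-\to0$ at \emph{both} ends, $x^-\to\pm\infty$.

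The exact solution $\Phi=\Phi^0+\delta\Phi$ therefore has the same asymptotics as $\Phi^0$. Since $w^{i\Lambda}=|w|^{i\Lambda}e^{-\Lambda\arg w}$, we have as $L\to\infty$,
\begin{equation}
\begin{aligned}
&\Phi_-\big|_{x^-=L}\simeq L^{i\Lambda}f\;,&&\Phi_-\big|_{x^-=-L}\simeq L^{i\Lambda}e^{-\pi\Lambda}f\;,\\
&\Phi_+\big|_{x^+=X}=0\;,&&\Phi_+\big|_{x^+=0}\ \text{contains only }k<0\;.
\end{aligned} \label{Phi}
\end{equation}
Here $\simeq$ means that the difference tends to zero in $\|\cdot\|_-$. The reflection $(x^+,x^-)\to(X-x^+,-x^-)$, with $\psi_-\to-\psi_-$ and $V\to-V$, preserves the form of (\ref{D1}--\ref{D2}). It gives a second exact solution, with
\begin{equation}
\begin{aligned}
&\Psi_-\big|_{x^-=-L}\simeq L^{i\Lambda}f\;,&&\Psi_-\big|_{x^-=L}\simeq L^{i\Lambda}e^{-\pi\Lambda}f\;,\\
&\Psi_+\big|_{x^+=0}=0\;,&&\Psi_+\big|_{x^+=X}\ \text{contains only }k>0\;.
\end{aligned} \label{Psi}
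\end{equation}
Continuation through a half plane is the device used for horizons by Unruh and by Damour and Ruffini \cite{Unruh}. The factor $L^{i\Lambda}$ is a long range phase of Dollard's type \cite{Dollard}.

I quantize on null planes as in \cite{W,SW}, but absorb a factor $2^{1/4}$ into $\psi$. Then $J^\pm=e\psi_\pm^\dagger\psi_\pm$ and
\begin{equation}
\bigl\{(F,\psi_\pm)_\pm\,,\,(F',\psi_\pm)_\pm^\dagger\bigr\}=(F,F')_\pm\;.
\end{equation}
A smeared field has the same norm as its test function, so limits of test functions give norm limits of operators. In particular (\ref{cons}), (\ref{Phi}) and (\ref{Psi}) imply the existence of
\begin{equation}
\chi_{\rm out}(f)=\lim_{L\to\infty}(L^{i\Lambda}f,\psi_-)_-\big|_{x^-=L}\;,\qquad
\chi_{\rm in}(f)=\lim_{L\to\infty}(L^{i\Lambda}f,\psi_-)_-\big|_{x^-=-L}\;.
\end{equation}
These operators are canonically normalized, and they extend by continuity to all square integrable $f$.

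A wave of frequency $\omega$ has kinetic energy $p^-=\omega-\eps x^--V$, which tends to $\pm\infty$ as $x^-\to\mp\infty$. Hence $\chi_{\rm in}$ annihilates incoming electrons and $\chi_{\rm out}$ creates outgoing positrons. The state $|\Omega\rangle$ is defined by two conditions:
\begin{enumerate}
\item It is empty at $x^+=0$. On that plane it is annihilated by $(F,\psi_+)_+$ if $F$ has only $k>0$, and by $(F,\psi_+)_+^\dagger$ if $F$ has only $k<0$.
\item Nothing enters from $x^-=-\infty$, that is, $\chi_{\rm in}(f)|\Omega\rangle=0$.
\end{enumerate}
This is the infinite $L$ form of the prescription in \cite{W}, where the state is empty on $x^+=0$ and on $x^-=-L$.

\section{Particle production}

Integrate (\ref{cons}) over the strip $0<x^+<X$, with $\psi$ the Heisenberg field and $\Phi$ the solution (\ref{Phi}). The result is the operator identity
\begin{equation}
\chi_{\rm out}(f)=\chi_{\rm in}(e^{-\pi\Lambda}f)+(\Phi_+,\psi_+)_+\big|_{x^+=0}\;. \label{inout}
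\end{equation}
The last term involves only $k<0$, so its adjoint annihilates $|\Omega\rangle$. We never need its detailed form. The occupation numbers of the outgoing positrons are
\begin{equation}
\boxed{\;\langle\Omega|\,\chi_{\rm out}(f)\,\chi_{\rm out}(g)^\dagger\,|\Omega\rangle=\int_0^Xdx^+\,\bigl\langle f,\,e^{-2\pi\Lambda(x^+)}g\bigr\rangle\;.\;} \label{main}
\end{equation}
This is the main result. A positron mode which leaves at time $x^+$ with transverse wave function $u_j$ is occupied with probability
\begin{equation}
{\rm Prob}_j(x^+)=e^{-2\pi\lambda_j(x^+)}\;. \label{prob}
\end{equation}
The probability does not depend on $V$, on $x^+$ derivatives of the fields, or on their history. For uniform $E$ and $B=0$ one has $\lambda=(m^2+k_\bot^2)/2\eps$, which is the result of \cite{W}.

There are no other positrons. To see this, take any $F$ with only $k<0$ on the plane $x^+=X$. By the Appendix it evolves back to data with only $k<0$, and with no wave at $x^-=\pm\infty$. So every positron mode on that plane is empty.

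The solution (\ref{Psi}) identifies the electron partners. Put $\beta=e^{-\pi\Lambda}$ and $\alpha=(1-\beta^2)^{1/2}$. Applying (\ref{cons}) to each solution paired with itself shows that $\Phi_+|_{x^+=0}$ and $\Psi_+|_{x^+=X}$ both have norm $\|\alpha f\|_-$. We can therefore define canonical operators by
\[
d^\dagger(\alpha f)=(\Phi_+,\psi_+)_+\big|_{x^+=0}\;,\qquad c(\alpha f)=(\Psi_+,\psi_+)_+\big|_{x^+=X}\;.
\]
Pairing $\Psi$ with $\psi$ gives $\chi_{\rm in}=\beta\chi_{\rm out}+\alpha c$. Together with (\ref{inout}) this is the Bogoliubov transformation
\begin{equation}
\chi_{\rm out}=\beta\,\chi_{\rm in}+\alpha\,d^\dagger\;,\qquad c=\alpha\,\chi_{\rm in}-\beta\,d^\dagger\;. \label{bog}
\end{equation}
Each outgoing positron is thus paired with an electron in the corresponding mode of $c$.

Two general properties follow because the $\lambda_j$ are the min-max values of $\langle\varphi,H\varphi\rangle/2\langle\varphi,\eps\varphi\rangle$. First, strengthening the electric field anywhere never lowers any of the probabilities (\ref{prob}). Second, $H\ge m^2$ implies ${\rm Prob}_j\le e^{-\pi m^2/\eps_{\max}}$ for every magnetic field, where $\eps_{\max}$ is the peak value at that instant.

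To count pairs, take an interval of $x^+$ of length $T$. Let $Q$ project on $K$ consecutive frequencies $2\pi l/T$ in that interval, a band of width $\Delta\omega=2\pi K/T$. Write $n=e^{-2\pi\Lambda}$, and let $N$ be the number of positrons in the band. Its mean is $\Tr QnQ=(K/T)\int dx^+\sum_je^{-2\pi\lambda_j}$. For every band and every interval we therefore have
\begin{equation}
\frac{d\langle N\rangle}{dx^+d\omega}=\frac1{2\pi}\sum_je^{-2\pi\lambda_j(x^+)}\;. \label{rate}
\end{equation}

The state is Gaussian, so the generating function is the usual determinant \cite{LL}, $\langle\zeta^N\rangle=\det[1+(\zeta-1)QnQ]$. For $|\zeta-1|\le1$ its wide band limit is
\begin{equation}
\lim_{\Delta\omega\to\infty}\frac{\ln\langle\zeta^N\rangle}{\Delta\omega}=\int\frac{dx^+}{2\pi}\sum_j\ln\Bigl[1+(\zeta-1)e^{-2\pi\lambda_j(x^+)}\Bigr]\;. \label{fcs}
\end{equation}
This is a case of Szeg\H{o}'s limit theorem, and the proof is short. Expand the logarithm of the determinant in the traces $\Tr(QnQ)^p$. Inserting $1=Q+(1-Q)$ between the factors of $\Tr Qn^pQ$ shows that the two traces differ by at most
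\[
2^p\,\|(1-Q)nQ\|_{\rm HS}^2=2^p\sum_l\min(|l|,K)\,\|n_l\|_{\rm HS}^2\;,
\]
where $n_l$ are the Fourier coefficients of $n(x^+)$ and the norm is Hilbert--Schmidt. This is $o(K)$ because $\sum_l\|n_l\|_{\rm HS}^2$ converges. The limit can be taken term by term, since $\Tr(QnQ)^p\le\|n\|^{p-1}\Tr QnQ$ and $\|n\|<1$. Setting $\zeta=0$ in (\ref{fcs}) gives the probability $P_{\rm vac}$ that no pair is created in the band.

These are rates per unit frequency, as in the theory of static barriers \cite{Nikishov}. When $E$ depends on $x_\bot$ the background is not invariant under translations of $x^-$, and I do not assign it a rate per unit $x^-$. When $E=E(x^+)$, a translation by $a$ is a gauge transformation which shifts $\omega$ by $\eps a$. Then $d\omega=\eps\,dx^-$, which is the mode counting of \cite{W}, and for any $B(x^+,x_\bot)$,
\begin{equation}
-\frac{\partial^2\ln P_{\rm vac}}{\partial x^+\partial x^-}=\frac{\eps}{2\pi}\sum_{p=1}^\infty\frac1p\,\Tr e^{-p\pi H/\eps}\;. \label{vol}
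\end{equation}
This special case is what one expects from the localization argument of \cite{Ilderton}. For $B=0$ and a large torus, the trace per unit area is $(\eps/2\pi^2p)\,e^{-p\pi m^2/\eps}$, and (\ref{vol}) becomes the rate in \cite{W}.

\section{The current operators}

The phases $L^{i\Lambda}$ drop out of the two point function of the field itself. As a distribution,
\begin{equation}
\lim_{L\to\infty}\langle\Omega|\psi_-(x^+,L,x_\bot)\,\psi_-^\dagger(y^+,L,y_\bot)|\Omega\rangle=\delta(x^+-y^+)\,\langle x_\bot|e^{-2\pi\Lambda(x^+)}|y_\bot\rangle\;. \label{two}
\end{equation}
To prove this, fix a test function $h$ and construct $\Phi$ from $f=L^{-i\Lambda}h$. The bound (\ref{res}) then holds with $\ln(w/L)$ in place of $\ln w$, and with $C$ independent of $L$. The norm of $r$ over $x^->L$ is therefore $O(L^{-1/2})$. By inequality (\ref{energy}) below, so are the norms of $\delta\Phi_-$ at $x^-=L$ and of $\delta\Phi_+$ on the half plane $x^+=0$, $x^->L$. Also $\Phi^0_-|_{x^-=L}=(1+i/L)^{i\Lambda}h$ tends to $h$. Integrating (\ref{cons}) over $x^->L$ now gives
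\[
(h,\psi_-)_-\big|_{x^-=L}-\chi_{\rm out}(L^{-i\Lambda}h)\longrightarrow0\;.
\]
Since $L^{i\Lambda}$ commutes with $e^{-2\pi\Lambda}$, equation (\ref{main}) implies (\ref{two}).

Normal ordered with respect to the outgoing modes, the current is $J^-=-e\operatorname{tr}\psi_-\psi_-^\dagger$. The two terms in $M^\dagger\varphi_j$ have opposite $\sigma_3$, so they do not interfere in $|u_j|^2$. The current which reaches $x^-=+\infty$, per unit frequency, is thus
\begin{equation}
\frac{d\langle J^-\rangle}{d\omega}(x^+,x_\bot)=-\frac e{2\pi}\sum_je^{-2\pi\lambda_j}\;\frac{m^2|\varphi_j(x_\bot)|^2+|\sigma\cdot\Pi\,\varphi_j(x_\bot)|^2}{2\lambda_j}\;. \label{J}
\end{equation}
It is local in $x^+$, but at each point it depends on the whole transverse profile of the fields. The partners (\ref{bog}) stay on the planes of constant $x^+$ and add the opposite total charge to $J^+$. For uniform $E$ and $B=0$, setting $d\omega=eE\,dx^-$ gives
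\begin{equation}
d\langle J^-\rangle=-\frac{e^2E(x^+)}{\pi}\,dx^-\int\frac{d^2k_\bot}{(2\pi)^2}\,e^{-2\pi\lambda}\;,
\end{equation}
in agreement with \cite{W}.

\section{Axial vector anomaly in $D=3+1$}

The axial currents are $J_5^\pm=\pm\psi_\pm^\dagger\sigma_3\psi_\pm$. Consider a pair in channel $j$, for which $f=h(x^+)u_j$ and
\begin{equation}
\Phi^0_+=-\sqrt{\lambda_j}\;h\,w^{i\lambda_j-1}\varphi_j\;. \label{chan}
\end{equation}
This has $\sigma_3=s_j$, and the evolution (\ref{G}) of the correction conserves $\sigma_3$. The same is true of $\Psi_+$, so the electron carries axial charge $s_j$.

The positron is a hole in $\psi_-$ and carries $\langle u_j,\sigma_3u_j\rangle$. To evaluate this, use
\[
M\sigma_3M^\dagger=(2m^2-H+2im\,\sigma\cdot\Pi)\,\sigma_3\;.
\]
The last term flips the spin and has zero expectation value in $\varphi_j$. Hence $\langle u_j,\sigma_3u_j\rangle=s_j(m^2\|\varphi_j\|^2/\lambda_j-1)$, and the pair carries
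\begin{equation}
q_j=s_j\,\frac{m^2\|\varphi_j\|^2}{\lambda_j}=s_j\,\frac{\partial\ln\lambda_j}{\partial\ln m}\;.
\end{equation}
The second form follows from first order perturbation theory in (\ref{eig}). For any mass, the pairs therefore carry away axial charge at the rate
\begin{equation}
\frac{dQ_5}{dx^+d\omega}=\frac1{2\pi}\sum_js_j\,\frac{\partial\ln\lambda_j}{\partial\ln m}\,e^{-2\pi\lambda_j}\;. \label{Q5}
\end{equation}

The massless limit is topological, although the spectra of (\ref{eig}) for the two spins are not paired when $E$ is inhomogeneous. Let $\mu_j\ge0$ be the eigenvalues of $(\sigma\cdot\Pi)^2$, ordered within each spin sector. The min-max principle gives
\[
\frac{m^2+\mu_j}{2\eps_{\max}}\le\lambda_j\le\frac{m^2+\mu_j}{2\eps_{\min}}\;,
\]
and the normalization gives $1/\eps_{\max}\le\|\varphi_j\|^2\le1/\eps_{\min}$. So the channels with $\mu_j>0$ together contribute $O(m^2)$ to (\ref{Q5}). If $\mu_j=0$, then $(\sigma\cdot\Pi)^2\varphi_j=(2\lambda_j\eps-m^2)\varphi_j$ has norm $O(m^2)$. The gap above the zero modes then implies $\langle\varphi_j,(\sigma\cdot\Pi)^2\varphi_j\rangle=O(m^4)$. Thus $2\lambda_j=m^2\|\varphi_j\|^2+O(m^4)$ and $q_j\to2s_j$.

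By the index theorem \cite{Index}, the number of zero modes with $s=+1$ minus the number with $s=-1$ is $(e/2\pi)\int d^2x_\bot B$. It follows that
\begin{equation}
\lim_{m\to0}\frac{dQ_5}{dx^+d\omega}=\frac e{2\pi^2}\int d^2x_\bot\,B\;.
\end{equation}
This is the transverse integral of the anomaly $e^2EB/2\pi^2$, expressed per unit of the potential difference $eE\,dx^-$.

For $E=E(x^+)$ the sum can be done at any mass. Then $q_j=2s_jm^2/(m^2+\mu_j)$, and the operator $\sigma\cdot\Pi$ pairs the nonzero $\mu_j$ of opposite spin, so these cancel. For arbitrary $B(x^+,x_\bot)$ we are left with
\begin{equation}
\frac{dQ_5}{dx^+dx^-}=\frac{e^2E}{2\pi^2}\,e^{-\pi m^2/eE}\int d^2x_\bot\,B\;.
\end{equation}
These statements concern the total axial charge of the pairs. The local anomaly equation was checked for constant $B$ in \cite{SW}; I have not computed the local bilinears at finite $x^-$ in the general background.

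\section{A flux sheet in closed form}

Let $y$ range over the whole line, keep $z$ periodic for the moment, and take
\begin{equation}
eE=\eps_0\sech^2(y/R)\;,\qquad eA^z=bR\tanh(y/R)\;,\qquad eB=b\sech^2(y/R)\;.
\end{equation}
Here $\eps_0>0$, $R>0$ and $b$ are arbitrary smooth functions of $x^+$. For momentum $p$ along $z$ and spin $s=\pm1$, define
\begin{equation}
a_\pm=R\sqrt{m^2+(p\mp bR)^2}\;,\qquad \nu=\tfrac12(a_++a_-)\;.
\end{equation}
In the variable $\xi=\tanh(y/R)$, problem (\ref{eig}) is the Rosen--Morse equation \cite{RM},
\begin{equation}
\partial_\xi\bigl[(1-\xi^2)\partial_\xi\varphi\bigr]+\Bigl[2\lambda\eps_0R^2+bR^2(bR^2+s)-\frac{a_+^2}{2(1-\xi)}-\frac{a_-^2}{2(1+\xi)}\Bigr]\varphi=0\;.
\end{equation}
Its solutions are $(1-\xi)^{a_+/2}(1+\xi)^{a_-/2}P_l^{(a_+,a_-)}(\xi)$ for $l=0,1,\dots$, with
\begin{equation}
\lambda_{ls}(p)=\frac{(\nu+l)(\nu+l+1)-bR^2(bR^2+s)}{2\eps_0R^2}\;. \label{sheet}
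\end{equation}
The weight $\eps\,dy$ is proportional to $d\xi$, so completeness of the Jacobi polynomials shows that no channel is missing.

The derivation of (\ref{main}) remains valid although $\eps\to0$ at large $|y|$. The Appendix needs only $\eps\ge0$ and bounded coefficients. The bound (\ref{res}) can be read off from (\ref{chan}), because the $\varphi_j$ are smooth in $x^+$ and decay exponentially in $y$, and the functions $h(x^+)u_j$ span a dense set. Letting the period of $z$ grow, we obtain the exact yield
\begin{equation}
\frac{d\langle N\rangle}{dx^+d\omega\,dz}=\frac1{4\pi^2}\sum_{s=\pm1}\sum_{l=0}^\infty\int_{-\infty}^\infty dp\;e^{-2\pi\lambda_{ls}(p)}\;. \label{yield}
\end{equation}

For $b=0$ and $m_\bot^2=m^2+p^2$, the exponent is
\begin{equation}
2\pi\lambda_l=\frac\pi{\eps_0}\Bigl[m_\bot^2+\frac{(2l+1)m_\bot}R+\frac{l(l+1)}{R^2}\Bigr]\;.
\end{equation}
Take the weak field limit $\eps_0/m^2\to0$ at fixed $\gamma=m/\eps_0R$. After rescaling $p$ by $\sqrt{\eps_0}$, dominated convergence reduces (\ref{yield}) to a Gaussian integral and a geometric series,
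\begin{equation}
\frac{d\langle N\rangle}{dx^+d\omega\,dz}\sim\frac{\sqrt{\eps_0}\,e^{-\pi m^2/\eps_0}}{4\pi^3\gamma}\times\frac{\pi\gamma}{\sinh\pi\gamma}\;.
\end{equation}
The first factor is the same limit of the locally constant approximation, $\int dy\,(\eps/4\pi^3)e^{-\pi m^2/\eps}$, which is obtained by using $dx^-=d\omega/\eps$ at each $y$. The second factor is exponentially small once the sheet is much thinner than the tunneling length $m/\eps_0$. Thus variation in $x^+$, however rapid, gives no correction, while variation across the field can suppress the yield by any amount.

\appendix
\section{The correction $\delta\Phi$}

Add a source $S$ to the right hand side of (\ref{D1}). Assume $\eps\ge0$, and that $\eps$, $V$ and $\vec A_\bot(x^+)-\vec A_\bot(0)$ are bounded together with their derivatives. Let $S$ and $F$ contain only $k<0$, with $\|F\|_+$ and $\int_0^Xdx^+\|S\|_+$ finite. The claim is that there is a solution with the following properties:
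\begin{enumerate}
\item $\delta\Phi_+=F$ at $x^+=X$, and $\delta\Phi_+$ contains only $k<0$ at every $x^+$.
\item $\|\delta\Phi_-\|_-\to0$ as $x^-\to\pm\infty$.
\item If $\|\cdot\|_{>a}$ denotes the norm $\|\cdot\|_+$ restricted to $x^->a$, then for all $a$ and $u$,
\begin{equation}
\Bigl[\|\delta\Phi_+(u)\|_{>a}^2+\int_u^X\!dx^+\|\delta\Phi_-(x^+,a)\|^2\Bigr]^{1/2}\le\|F\|_{>a}+\int_u^X\!dx^+\|S\|_{>a}\;. \label{energy}
\end{equation}
\end{enumerate}

Suppose first that the Fourier transforms $\widehat F$ and $\widehat S$ are smooth, with square integrable derivatives, and have compact support in $k<-\kappa<0$. Set $\widehat{\delta\Phi}_+=\phi$ and $\widehat{\delta\Phi}_-=M^\dagger\phi/(\sqrt2\,k)$. This solves (\ref{D2}) and turns (\ref{D1}) into
\begin{equation}
i\partial_+\phi=G\phi+\widehat S\;,\qquad G=\eps\,\hat x+V+\tfrac12q(k)H\;,\qquad \hat x=-i\partial_k\;, \label{G}
\end{equation}
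with $q=1/k$. Make two temporary changes. Replace $q$ by a smooth negative function which equals $1/k$ for $k\le-\kappa$ and is constant for $k\ge-\kappa/2$. Also sandwich $\eps$, $V$ and $H$ between projectors on the spectrum of $H(0)$ below a cutoff, and project the data likewise. Then (\ref{G}) is a symmetric hyperbolic system in $(x^+,k)$ with bounded coefficients. It has a smooth solution, whose support in $k$ spreads no faster than $\sup\eps$.

For $k\ge-\kappa$ there is no source, so $\partial_+\|\phi\|^2+\partial_k\langle\phi,\eps\phi\rangle=0$. Hence
\begin{equation}
\partial_+\int_{-\kappa}^\infty dk\,\|\phi\|^2=\langle\phi,\eps\phi\rangle\big|_{k=-\kappa}\ge0\;.
\end{equation}
The integral is nonnegative, nondecreasing, and zero at $x^+=X$, so it vanishes at all earlier times. This is where the sign of $\eps$ matters. The solution stays in a compact subset of $k\le-\kappa$, and the change in $q$ has no effect.

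To remove the cutoff we must exclude an escape to infinite transverse momentum. On the support of $\phi$ one has $[\hat x,G]=iH/2k^2=(i/k)(G-\eps\hat x-V)$. Writing a dot for $\partial_+$, we find
\begin{align}
(i\partial_+-G)\,\hat x\phi&=\frac ik\,(G-\eps\hat x-V)\phi+\hat x\widehat S\;,\\
(i\partial_+-G)\,G\phi&=i\Bigl(\dot\eps\,\hat x+\dot V+\frac{\dot H}{2k}\Bigr)\phi+G\widehat S\;.
\end{align}
Let $Y$ be the sum of the norms of $\phi$, $\hat x\phi$ and $G\phi$ in $L^2(dk\,d^2x_\bot)$. By the definition of $G$, the norm of $H\phi/k$ is at most $CY$. The operators $\dot H$ and $H-H(0)$ are of first order, so $\|\dot H\phi\|\le C(\|H\phi\|+\|\phi\|)$, uniformly in the cutoff. Since $G$ is Hermitian, the derivative of each norm in $Y$ is bounded by the norm of the corresponding right hand side. This gives $|\dot Y|\le C(1+Y)$, so $Y$ is bounded independently of the cutoff. A weak limit therefore solves (\ref{G}) without a cutoff, has the same support, and has $\hat x\phi$ and $H\phi$ square integrable.

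Now $M^\dagger\phi/k$ is square integrable with compact support in $k$, so it is integrable in $k$. The Riemann--Lebesgue lemma gives property 2. For property 3, integrate
\begin{equation}
\partial_+\|\delta\Phi_+\|^2+\partial_-\|\delta\Phi_-\|^2=2\operatorname{Im}\langle\delta\Phi_+,S\rangle
\end{equation}
over $u<x^+<X$ and $x^->a$. If $Z(u)$ denotes the left hand side of (\ref{energy}), the result is $Z(u)^2\le\|F\|_{>a}^2+2\int_u^Xdx^+Z\,\|S\|_{>a}$, which implies (\ref{energy}).

Finally, (\ref{energy}) does not involve $\kappa$. Approximate general $F$ and $S$ by data of the special kind just treated. Applied to differences, (\ref{energy}) shows that $\delta\Phi_+$ converges in $\|\cdot\|_+$ uniformly in $x^+$, and that $\delta\Phi_-$ converges in $\|\cdot\|_-$ uniformly in $x^-$. All three properties survive such a limit. So does the integrated form of (\ref{cons}) with the Heisenberg field, because replacing $S$ by an approximant $S'$ changes it by an operator of norm at most $\int dx^+\|S-S'\|_+$.

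\begin{thebibliography}{99}

\bibitem{Schwinger} J. Schwinger, Phys. Rev. {\bf 82}, 664 (1951).

\bibitem{TTW1} T. N. Tomaras, N. C. Tsamis and R. P. Woodard, Phys. Rev. {\bf D62}, 125005 (2000), hep-ph/0007166.

\bibitem{TTW2} T. N. Tomaras, N. C. Tsamis and R. P. Woodard, JHEP {\bf 0111}, 008 (2001), hep-th/0108090.

\bibitem{W} R. P. Woodard, ``Light cone QED in a homogeneous electric background,'' hep-th/0110199.

\bibitem{FW} H. M. Fried and R. P. Woodard, Phys. Lett. {\bf B524}, 233 (2002), hep-th/0110180.

\bibitem{SW} M. E. Soussa and R. P. Woodard, ``The axial anomaly in $D=3+1$ light-cone QED,'' hep-ph/0207190.

\bibitem{HIM} F. Hebenstreit, A. Ilderton and M. Marklund, ``Pair production: the view from the lightfront,'' arXiv:1109.3712.

\bibitem{Ilderton} A. Ilderton, JHEP {\bf 1409}, 166 (2014), arXiv:1406.1513.

\bibitem{NP} J. Navarro-Salas and S. Pla, ``$({\cal F},{\cal G})$-summed form of the QED effective action,'' arXiv:2011.09743.

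\bibitem{AFG} J. Avan, H. M. Fried and Y. Gabellini, ``Non trivial generalizations of the Schwinger pair production result,'' hep-th/0208053.

\bibitem{Berenyi} D. Ber\'enyi, S. Varr\'o, V. V. Skokov and P. L\'evai, ``Pair production at the edge of the QED flux tube,'' arXiv:1401.0039.

\bibitem{Torgrimsson} G. Torgrimsson, ``Scattered wave functions for nonperturbative pair production in multidimensional backgrounds, on the light front, beyond plane waves,'' arXiv:2612.45277.

\bibitem{Wong} C.-Y. Wong, R.-C. Wang and J.-S. Wu, ``Schwinger particle-production mechanism for a finite-length flux tube with transverse confinement,'' hep-ph/9412357.

\bibitem{Unruh} W. G. Unruh, Phys. Rev. {\bf D14}, 870 (1976); T. Damour and R. Ruffini, Phys. Rev. {\bf D14}, 332 (1976).

\bibitem{Dollard} J. D. Dollard, J. Math. Phys. {\bf 5}, 729 (1964).

\bibitem{LL} L. S. Levitov and G. B. Lesovik, JETP Lett. {\bf 58}, 230 (1993).

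\bibitem{Nikishov} A. I. Nikishov, Nucl. Phys. {\bf B21}, 346 (1970).

\bibitem{Index} M. F. Atiyah and I. M. Singer, Bull. Amer. Math. Soc. {\bf 69}, 422 (1963). For the plane, see Y. Aharonov and A. Casher, Phys. Rev. {\bf A19}, 2461 (1979).

\bibitem{RM} N. Rosen and P. M. Morse, Phys. Rev. {\bf 42}, 210 (1932).

\end{thebibliography}
\end{document}
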